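\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\textbf{The Support-Rank of Hamming Distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{support-rank} of a Boolean matrix is the least rank of a real matrix with the same nonzero positions. We study the matrix which records whether two words of length $n$ are at Hamming distance at least $k$. Its support-rank is the least dimension in which all the balls of radius $k-1$ can be cut out by linear hyperplanes. G\"o\"os, Harms, Imbach, and Sokolov proved that, over every alphabet, this dimension lies between $2^k$ and $4^k$. We close this gap for binary words: the support-rank is exactly $2^k$ for all $n\geq k$. Larger alphabets are shown to behave differently. When the alphabet and the length are large, the support-rank is at least $\frac45(1+\sqrt2)^k$ and at most $8(27/4)^{k/2}$, and it equals $2$, $5$, and $12$ for $k=1,2,3$.
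\end{abstract}

\section{Introduction}
Deciding whether two words are close is a basic task in coding theory, in communication complexity, and in learning. It is often handled by turning the words into vectors, so that closeness can be read from one inner product. The dimension of the vectors is then the main cost, and it is desirable that it depend only on the radius and not on the length of the words.

\subsection{Sign-Rank, Support-Rank, and Intersections of Balls}
If the answer is read from the sign of the inner product, then the least dimension is called the \emph{sign-rank}. If it is read from whether the inner product is zero, then it is called the \emph{support-rank}, or the \emph{nondeterministic rank}. The latter, taken over $\C$, determines nondeterministic quantum communication complexity~\cite{dW03}.

It was conjectured that the sign-rank of testing a fixed Hamming distance must grow with the length of the words. G\"o\"os, Harms, Imbach, and Sokolov~\cite{GHIS25} refuted this conjecture. Their central step is the following bound on the support-rank $R_q(n,k)$ of the predicate ``the distance is at least $k$'' on words of length $n\geq k$ over $q\geq2$ letters:
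\begin{equation}\label{eq:known}
2^k\leq R_q(n,k)\leq\binom{2k}{k}\leq 4^k .
\end{equation}
The upper bound comes from expanding a $k\times k$ determinant, and the lower bound from an identity submatrix. To the best of our knowledge, neither has been improved in the published literature. A partial version of the problem, in which the distance is promised to be very small or very large, was studied in~\cite{FHV26}.

Identity submatrices of this predicate govern intersections of balls. Alon, Jin, and Sudakov~\cite{AJS24} proved that over every alphabet the largest such submatrix has order $2^k$. Equivalently, every intersection of balls of radius $k-1$ is already the intersection of at most $2^k$ of them. Thus identity submatrices cannot improve the lower bound in~(\ref{eq:known}).

\subsection{The Support-Rank of Hamming Distance}
Our first result settles the binary case, which is the main case in~\cite{GHIS25}:
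$$R_2(n,k)=2^k\qquad\text{for all }n\geq k\geq1 .$$
We assign to each word a product of vectors in a Clifford algebra, in such a way that the coordinates in which two words agree do not contribute to the degree. The use of anticommuting vectors in general position goes back to Lov\'asz~\cite{Lov77}.

In view of~\cite{AJS24}, one might expect the same answer for all alphabets. Our second result is that this fails by an exponential factor. Let $P_0=1$, $P_1=2$, and $P_k=2P_{k-1}+P_{k-2}$. For $q$ and $n$ large in terms of $k$, we prove that
$$\tfrac45(1+\sqrt2)^k\leq P_k\leq R_q(n,k)\leq 8\,(27/4)^{k/2}.$$
The two bases are $2.414\ldots$ and $2.598\ldots$, and we do not determine the true base. The lower bound holds for arbitrary representations, with no continuity or symmetry assumed. The upper bound applies the Hankel determinants which Pratt~\cite{Pra19} and Brand and Pratt~\cite{BP21} used for detecting multilinear monomials.

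\subsection{Paper Organization}
Section~\ref{sec:def} contains the definitions and some elementary facts. The binary case is solved in Section~\ref{sec:binary}. Lower and upper bounds for larger alphabets are proved and compared in Section~\ref{sec:large}. Section~\ref{sec:conc} lists the questions which remain.

\section{Ball Representations and Basic Properties}\label{sec:def}

\subsection{Basic Definitions}
Let $[n]=\{1,\ldots,n\}$ and $\Sigma_q=\{0,\ldots,q-1\}$. The Hamming distance between $x$ and $y$ is denoted by $d(x,y)$. We write $\langle u,v\rangle=\sum_i u_iv_i$, over any field.

\begin{definition}
An $(n,q,k)$ \textbf{ball representation} of dimension $r$ is a pair of maps $u,v:\Sigma_q^n\to\R^r$ such that
$$\langle u(x),v(y)\rangle=0\quad\text{if and only if}\quad d(x,y)<k .$$
The least such $r$ is denoted by $R_q(n,k)$.
\end{definition}

Clearly, $R_q(n,k)$ is nondecreasing in $q$ and in $n$. Our constructions are real, and our lower bounds also hold for complex vectors. Hence all the results are valid over both fields.

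For a polynomial $F$ over a field of characteristic zero, $\Der F$ denotes the linear span of $F$ and its partial derivatives of all orders. The derivative in the direction of a vector $w$ is denoted by $\partial_w$.

\subsection{Some Basic Properties}
The \emph{coefficient matrix} of a polynomial or a power series in two sets of variables $Z,Z'$ has its rows indexed by the monomials in $Z$ and its columns by the monomials in $Z'$.

\begin{lemma}\label{lem:der}
The coefficient matrix of $F(Z-Z')$ has rank $\dim\Der F$. If $F$ is homogeneous of degree $\delta$, then the parts of $\Der F$ of degrees $j$ and $\delta-j$ have the same dimension.
\end{lemma}
\begin{IEEEproof}
By Taylor's formula, the columns are nonzero scalar multiples of the derivatives of $F$. If $F$ is homogeneous, then the two dimensions are the ranks of the blocks of bidegrees $(j,\delta-j)$ and $(\delta-j,j)$. Up to sign, these blocks are transposes of each other.
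\end{IEEEproof}

By a \emph{condition} we mean a finite Boolean combination of polynomial equations with integer coefficients. The next lemma follows from the compactness theorem of first-order logic~\cite{Mar02}, since every countable field of characteristic zero embeds in $\C$.

\begin{lemma}\label{lem:compact}
Consider a system of conditions on countably many unknowns. If every finite subsystem is solvable in some field of characteristic zero, then the whole system is solvable in $\C$.
\end{lemma}

We will also replace sequences by curves. Let $\D$ be the open unit disc in $\C$.

\begin{lemma}\label{lem:curve}
For every sequence $(w_c)_{c\in\N}$ in $\C^M$ there are an infinite set $J\subseteq\N$ and a holomorphic map $w:\D\to\C^M$ with the following property. For every $m$, a polynomial on $(\C^M)^m$ vanishes on $w(\D)^m$ if and only if it vanishes on $\{w_c:c\in J\}^m$.
\end{lemma}
\begin{IEEEproof}
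Among the Zariski closed sets which contain $w_c$ for infinitely many $c$, choose a minimal one, $W$. Let $J=\{c:w_c\in W\}$. By minimality, $W$ is irreducible and $\{w_c:c\in J\}$ is Zariski dense in $W$. A product of dense sets is dense, so it suffices to find a holomorphic $w:\D\to W$ with Zariski dense image.

This is trivial if $W$ is a point. Otherwise let $h=\dim W$. Near a smooth point $p$ of $W$, some linear projection $\pi:W\to\C^h$ is biholomorphic. For rationally independent $\lambda_1,\ldots,\lambda_h$, the curve $t\mapsto\pi(p)+(e^{\lambda_jt}-1)_{j\in[h]}$, $t\in\D$, is Zariski dense in $\C^h$. If the $\lambda_j$ are small, then it lifts to $W$. The lift is dense, since a proper closed subset of $W$ has dimension less than $h$.
\end{IEEEproof}

\section{Bounds for the Binary Alphabet}\label{sec:binary}

\subsection{A Lower Bound}
We recall the lower bound of~\cite{GHIS25}.

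\begin{lemma}\label{lem:low2}
If $n\geq k\geq1$, then $R_2(n,k)\geq2^k$.
\end{lemma}
\begin{IEEEproof}
Consider the $2^k$ words supported on the first $k$ coordinates. Each is at distance at least $k$ from exactly one of them. Hence the corresponding inner products form a matrix with exactly one nonzero entry in each row and each column.
\end{IEEEproof}

\subsection{A Matching Upper Bound}
Let $\mathcal C$ be the real Clifford algebra with generators $e_0,e_1,\ldots,e_k$ and relations $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$; see~\cite{LM89}. The ordered products $e_S$, $S\subseteq\{0,\ldots,k\}$, form a basis. Those with $|S|$ even span a subalgebra $\mathcal C^+$ of dimension $2^k$. A \emph{vector} is a linear combination of $e_0,\ldots,e_k$. A product of $m$ vectors involves only basis elements $e_S$ with $|S|\leq m$, and it belongs to $\mathcal C^+$ if $m$ is even. For vectors $w$ and $z$ we have $w^2=|w|^2$ and
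\begin{equation}\label{eq:reflect}
wzw=2\langle w,z\rangle w-|w|^2z ,
\end{equation}
so $wzw$ is again a vector.

\medskip\noindent{\bf Construction 1:}
Let $w_1,\ldots,w_n$ be nonzero vectors. For $x\in\Sigma_2^n$, let $\pi(x)\in\{0,1\}$ be the parity of the weight of $x$, and let
$$g(x)=w_1^{x_1}w_2^{x_2}\cdots w_n^{x_n},\qquad \bar g(x)=w_n^{x_n}\cdots w_2^{x_2}w_1^{x_1}.$$
Let $T$ be whichever of the sets $[k]$ and $[k]\cup\{0\}$ has even size. Define $K(x,y)$ to be the coefficient of $e_T$ in
$$\bigl(e_0^{\pi(x)}\,\bar g(x)\bigr)\cdot\bigl(g(y)\,e_0^{\pi(y)}\bigr).$$

\begin{lemma}\label{lem:degree}
The element $\bar g(x)g(y)$ is a scalar multiple of a product of $d(x,y)$ vectors.
\end{lemma}
\begin{IEEEproof}
Let $a_0=1$ and $a_i=w_i^{x_i}a_{i-1}w_i^{y_i}$, so that $a_n=\bar g(x)g(y)$. Assume that $a_{i-1}$ is a multiple of a product $z_1\cdots z_m$ of $m$ vectors. If $x_i=y_i=0$, then nothing changes. If $x_i\neq y_i$, then one more vector is attached. If $x_i=y_i=1$, then
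$$w_i\,z_1\cdots z_m\,w_i=|w_i|^{2-2m}\,(w_iz_1w_i)\cdots(w_iz_mw_i),$$
which by~(\ref{eq:reflect}) is again a multiple of a product of $m$ vectors.
\end{IEEEproof}

\begin{theorem}\label{thm:up2}
For a suitable choice of $w_1,\ldots,w_n$, Construction 1 yields an $(n,2,k)$ ball representation of dimension $2^k$.
\end{theorem}
\begin{IEEEproof}
The two factors in the definition of $K(x,y)$ lie in $\mathcal C^+$. The first depends only on $x$, the second only on $y$, and $K$ is bilinear in them. Hence the matrix $K$ has rank at most $2^k$.

Multiplication by $e_0$, on either side, maps $e_S$ to $\pm e_{S\triangle\{0\}}$. Also, $\pi(x)+\pi(y)\equiv d(x,y)\pmod 2$. Therefore $\pm K(x,y)$ is the coefficient of $e_{T'}$ in $\bar g(x)g(y)$, where $T'$ is whichever of $[k]$ and $[k]\cup\{0\}$ has size congruent to $d(x,y)$ modulo $2$. We distinguish between two cases.

\noindent{\bf Case 1:} $d(x,y)<k$. Since $|T'|\geq k$, Lemma~\ref{lem:degree} implies that $K(x,y)=0$.

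\noindent{\bf Case 2:} $d(x,y)\geq k$. Regard $K(x,y)$ as a polynomial in the coordinates of $w_1,\ldots,w_n$. Assign $e_1,\ldots,e_k$ to $k$ of the positions in which $x$ and $y$ differ, and assign $e_0$ to all the other positions. In the product $\bar g(x)g(y)$, each of $e_1,\ldots,e_k$ then occurs once, and the number of occurrences of $e_0$ is congruent to $d(x,y)-k$ modulo $2$. Hence the product is $\pm e_{T'}$, and the polynomial is not identically zero.

There are finitely many pairs $(x,y)$. Thus some choice of nonzero vectors makes all the polynomials of Case 2 nonzero simultaneously.
\end{IEEEproof}

\subsection{Analysis of the Bounds}
Lemma~\ref{lem:low2} and Theorem~\ref{thm:up2} imply the exact value.

\begin{corollary}\label{cor:exact}
If $n\geq k\geq1$, then $R_2(n,k)=2^k$.
\end{corollary}

By a theorem of de Wolf~\cite{dW03}, a predicate of complex support-rank $r$ has nondeterministic quantum communication complexity $\lceil\log_2r\rceil+1$. Hence this complexity is exactly $k+1$ for the predicate $d(x,y)\geq k$ on binary words. Corollary~\ref{cor:exact} also explains the binary case of the theorem of~\cite{AJS24}. An intersection of balls is the solution set of homogeneous linear equations in $2^k$ unknowns, and at most $2^k$ of these equations suffice.

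\section{Generalizations to Larger Alphabets}\label{sec:large}
By~(\ref{eq:known}) and monotonicity, $R_q(n,k)$ has the same value for all sufficiently large $q$ and $n$. We denote this value by $R(k)$.

\subsection{A Lower Bound}
The proof has three parts. We first bound $\dim\Der F$ for polynomials $F$ which vanish on the secants of a curve. We then turn the letters of a ball representation into formal variables. Finally, we turn the coordinates into points of a curve.

Let $V$ be a finite-dimensional complex vector space, and let $\gamma:\D\to V$ be a holomorphic map whose image spans $V$. For $j\geq1$, let $\sigma_j$ be the set of all linear combinations of $j$ points of $\gamma(\D)$. Let $\sigma_0=\{0\}$ and $\sigma_{-1}=\varnothing$.

\begin{proposition}\label{prop:secant}
If $k\geq0$ and a nonzero polynomial $F$ on $V$ vanishes on $\sigma_{k-1}$, then $\dim\Der F\geq P_k$.
\end{proposition}
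\begin{IEEEproof}
We use induction on $k$. The case $k=0$ is trivial. If $k=1$, then $F$ is not constant, so $\dim\Der F\geq2$. Let $k\geq2$.

Suppose that a polynomial $G$ vanishes on $\sigma_j$, where $j\geq1$. Then $G(z+c\gamma(t))=0$ for all $z\in\sigma_{j-1}$, $c\in\C$, and $t\in\D$. Since $\gamma(\D)$ spans $V$, this gives the following two facts.
\begin{enumerate}
\item[(a)] For all $t$ and $e$, the polynomial $\partial_{\gamma(t)}^{\,e}G$ vanishes on $\sigma_{j-1}$.
\item[(b)] For all $w\in V$, the polynomial $\partial_wG$ vanishes on $\sigma_{j-1}$.
\end{enumerate}
Let $A=\Der F$. For every differential operator $E$ with constant coefficients we have $EA=\Der(EF)$. In particular, $E$ is zero on $A$ if $EF=0$. We distinguish between two cases.

\noindent{\bf Case 1:} $\partial_{\gamma(t)}^{\,2}F\neq0$ for some $t$.

Let $E=\partial_{\gamma(t)}$, and let $e\geq2$ be the largest integer such that $E^eF\neq0$. For $0\leq i\leq e$, the operator $E^{e-i}$ maps $E^iA/E^{i+1}A$ onto $E^eA$. By (a) and the induction hypothesis,
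$$\dim A\geq(e+1)\dim\Der(E^eF)\geq3P_{k-1}\geq P_k .$$

\noindent{\bf Case 2:} $\partial_{\gamma(t)}^{\,2}F=0$ for all $t$.

Consider the holomorphic function $\Phi(s,t)=\partial_{\gamma(s)}\partial_{\gamma(t)}F$, with values in $A$. It is not identically zero. Indeed, otherwise $F$ would have degree at most one, and its vanishing on $\sigma_1$ would force $F=0$. Since $\Phi(t,t)=0$, we can write $\Phi(s,t)=(s-t)^m\Psi(s,t)$, where $m\geq1$ and $\Psi(t,t)$ is not identically zero. Since $\Phi$ is symmetric, $m$ is even, and hence $m\geq2$.

Fix $t$ with $\Psi(t,t)\neq0$. Let $E_i=\partial_{\gamma^{(i)}(t)}$, where $\gamma^{(i)}$ is the $i$th derivative of $\gamma$. By differentiating $\Phi$ at $(t,t)$ we obtain
$$E_iE_jF=0\ \text{ if }i+j<m,\qquad E_iE_jF\neq0\ \text{ if }i+j=m .$$
In particular, $E_0F\neq0$ and $E_{m-1}E_1F\neq0$, while $E_0^2$, $E_0E_1$, and $E_{m-1}E_0$ are zero on $A$.

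Let $B$ be the kernel of $E_0$ on $A$. It contains both $E_0A$ and $E_1A$. The restriction of $E_{m-1}$ to $B$ therefore has $E_0A$ in its kernel and $E_{m-1}E_1A$ in its image. Hence
$$\dim A=\dim E_0A+\dim B\geq2\dim\Der(E_0F)+\dim\Der(E_{m-1}E_1F).$$
By (b), $E_0F$ vanishes on $\sigma_{k-2}$ and $E_{m-1}E_1F$ vanishes on $\sigma_{k-3}$. Thus $\dim A\geq2P_{k-1}+P_{k-2}=P_k$.
\end{IEEEproof}

From now on let $r=R(k)$, and fix $n\geq k$. For $0\leq i\leq n$ we define a system of conditions $\mathcal S_i$. Its unknowns are the coefficients of vectors of formal power series $u_a,v_a\in\C[[X_1,\ldots,X_i]]^r$, one pair for each word $a\in\N^{n-i}$. Let
$$K_{a,b}(X,Y)=\langle u_a(X),v_b(Y)\rangle .$$
For all $a,b\in\N^{n-i}$ and all $I\subseteq[i]$, the system requires the following.
\begin{enumerate}
\item[(p.1)] If $|I|+d(a,b)<k$, then $K_{a,b}$ becomes zero when $Y_j=X_j$ is substituted for all $j\in[i]\setminus I$.
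\item[(p.2)] If $|I|+d(a,b)=k$, then $K_{a,b}$ has a nonzero coefficient at some monomial which involves only the variables $X_j,Y_j$ with $j\in I$, and in which every exponent is less than $r$.
\end{enumerate}
Here (p.1) is read as one equation for each coefficient, and (p.2) is a finite disjunction.

\begin{lemma}\label{lem:formal}
Each of the systems $\mathcal S_0,\ldots,\mathcal S_n$ is solvable in $\C$.
\end{lemma}
\begin{IEEEproof}
A finite subsystem of $\mathcal S_0$ involves finitely many letters, so it is solved by an $(n,q,k)$ ball representation with $q$ large. By Lemma~\ref{lem:compact}, $\mathcal S_0$ is solvable.

Assume that we have a solution of $\mathcal S_i$, where $i<n$. By Lemma~\ref{lem:compact} it suffices to solve a finite subsystem of $\mathcal S_{i+1}$. Such a subsystem involves finitely many words $a\in\N^{n-i-1}$ and finitely many monomials $X^\alpha$ in $X_1,\ldots,X_i$. For a letter $c\in\N$, let $w_c$ be the list of the coefficients of these monomials in $u_{(c,a)}$ and $v_{(c,a)}$, for these words $a$. Apply Lemma~\ref{lem:curve} to obtain $J$ and $w(t)$. For a point $t_0\in\D$, define the coefficients of $X^\alpha$ in the new vectors $u_a,v_a$ to be the corresponding entries of $w(t_0+X_{i+1})$, expanded as power series in $X_{i+1}$. We claim that each condition of the subsystem holds for all $t_0$ outside a discrete set.

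Consider first an equation of type (p.1). If $i+1\notin I$, then the corresponding equation of $\mathcal S_i$, for the words $(c,a)$ and $(c,b)$, is a polynomial equation satisfied by every $w_c$. Hence it is satisfied by $w(t)$ for all $t$. If $i+1\in I$, then the corresponding equation for $I\setminus\{i+1\}$ and the words $(c,a)$ and $(c',b)$ is satisfied by every pair $(w_c,w_{c'})$. Hence it is satisfied by $(w(s),w(t))$ for all $s,t$. In both cases the required equation follows by Taylor expansion.

Consider now a condition of type (p.2). If $i+1\notin I$, then apply (p.2) of $\mathcal S_i$ to $(c,a)$ and $(c,b)$, with $c\in J$. It provides a coefficient which, as a polynomial in $w_c$, is nonzero. The same polynomial is then nonzero at $w(t_0)$ for $t_0$ outside a discrete set, as required.

If $i+1\in I$, then apply (p.2) of $\mathcal S_i$ to $I\setminus\{i+1\}$ and the words $(c,a)$ and $(c',b)$, with distinct $c,c'\in J$. It provides a coefficient whose value at $(w(s),w(t))$ is a function $\phi(s,t)$ which is not identically zero. This coefficient is an inner product of two vectors of length $r$. Hence
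$$\phi(s,t)=\sum_{l=1}^{r'}f_l(s)g_l(t),\qquad 1\leq r'\leq r,$$
where the holomorphic functions $f_l$ are linearly independent, and so are the $g_l$. Outside a discrete set, the Wronskian matrices of both families are invertible at $t_0$. Then the matrix $\bigl(\partial_s^\mu\partial_t^\nu\phi(t_0,t_0)\bigr)_{0\leq\mu,\nu<r'}$ is a product of two invertible matrices. So it has a nonzero entry, which is what (p.2) requires.
\end{IEEEproof}

Let $\ell=2rk$.

\begin{lemma}\label{lem:form}
For every $N\geq\ell$ there are a field $L$ of characteristic zero, a polynomial $F$ of degree at most $\ell$ on $L^r$, and vectors $\gamma_1,\ldots,\gamma_N\in L^r$, such that:
\begin{enumerate}
\item $\dim\Der F\leq r$;
\item $F$ vanishes on the span of any $k-1$ of the vectors $\gamma_i$;
\item $F$ does not vanish identically on the span of any $\ell$ of them.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
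Let $n$ be large. A solution of $\mathcal S_n$ consists of two vectors $u,v\in\C[[X_1,\ldots,X_n]]^r$. Write
$$\langle u(Y+Z),v(Y)\rangle=\sum_\alpha c_\alpha(Y)Z^\alpha,\qquad c_\alpha\in\C[[Y]].$$
By (p.1), $c_\alpha=0$ whenever $|\supp\alpha|<k$. By (p.2), for every $k$-subset $I$ of $[n]$ there is an $\alpha$ with $\supp\alpha\subseteq I$, $|\alpha|\leq\ell$, and $c_\alpha\neq0$.

Color each $\ell$-subset of $[n]$ by the least degree $|\alpha|$ of an exponent $\alpha$ which is supported in this subset and has $c_\alpha\neq0$. There are at most $\ell$ colors. By Ramsey's theorem there is an $N$-set $S$ all of whose $\ell$-subsets have the same color $\delta$. Since $\delta\leq\ell$, we have $c_\alpha=0$ whenever $\supp\alpha\subseteq S$ and $|\alpha|<\delta$. Let $L$ be the fraction field of $\C[[Y]]$, and let
$$f(Z)=\sum_{\supp\alpha\subseteq S,\ |\alpha|=\delta}c_\alpha Z^\alpha ,$$
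a polynomial on $L^S$. It vanishes on every coordinate subspace of dimension $k-1$, and on no coordinate subspace of dimension $\ell$.

Let $Z$ and $Z'$ be sets of variables whose entries outside $S$ are zero. Over $L$, the power series
$$\langle u(Y+Z),v(Y+Z')\rangle=\sum_{\supp\alpha\subseteq S} c_\alpha(Y+Z')(Z-Z')^\alpha$$
in $Z,Z'$ has a coefficient matrix of rank at most $r$. Its homogeneous part of lowest degree is $f(Z-Z')$. Thus its blocks of bidegree $(j,j')$ are zero for $j+j'<\delta$, and they are the blocks of $f(Z-Z')$ for $j+j'=\delta$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Hence $\dim\Der f\leq r$ by Lemma~\ref{lem:der}.

In particular, the subspace $\{w\in L^S:\partial_wf=0\}$ has codimension at most $r$, and $f$ is constant along it. Therefore $f$ is induced by a polynomial $F$ on the quotient space, and $\dim\Der F=\dim\Der f$. Let the $\gamma_i$ be the images of the unit vectors. If necessary, add variables on which $F$ does not depend, so that there are exactly $r$ variables.
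\end{IEEEproof}

\begin{theorem}\label{thm:lowq}
For every $k\geq1$ we have $R(k)\geq P_k$.
\end{theorem}
\begin{IEEEproof}
The three properties in Lemma~\ref{lem:form} are conditions on the coefficients of $F$ and the coordinates of the $\gamma_i$; the first is the vanishing of certain minors. By Lemma~\ref{lem:compact}, they can be satisfied over $\C$ by one polynomial $F$ and an infinite sequence $(\gamma_c)_{c\in\N}$.

Apply Lemma~\ref{lem:curve} to this sequence to obtain $J$ and a curve $\gamma$. The sets $\gamma(\D)$ and $\{\gamma_c:c\in J\}$ satisfy the same linear equations, so they span the same space $V$. Since $J$ is infinite, the restriction of $F$ to $V$ is nonzero. For fixed scalars $\lambda_j$, the polynomial $F(\lambda_1z_1+\cdots+\lambda_{k-1}z_{k-1})$ vanishes whenever all the $z_j$ are terms of the sequence. Hence it vanishes whenever they all lie in $\gamma(\D)$, i.e., $F$ vanishes on $\sigma_{k-1}$. By Proposition~\ref{prop:secant},
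$$r\geq\dim\Der F\geq\dim\Der(F|_V)\geq P_k .$$
\end{IEEEproof}

\subsection{An Upper Bound}
The next construction replaces the general determinant of~\cite{GHIS25} by a Hankel determinant. The fact that Hankel determinants have few independent derivatives is known~\cite{Con98,Pra19,BP21}. We include a proof of the estimate which we need. Let
$$H_k=\sum_{j=0}^k\binom{2k-\min\{j,k-j\}}{\min\{j,k-j\}} .$$

\noindent{\bf Construction 2:}
Let $\theta_1,\ldots,\theta_n$ be distinct real numbers, and let $\lambda_1,\ldots,\lambda_n$ be real numbers. For $z\in\R^n$ define $p(z)\in\R^{2k-1}$ by
$$p_a(z)=\sum_{i=1}^n\lambda_iz_i\theta_i^a,\qquad0\leq a\leq2k-2 .$$
Let $F(p)=\det(p_{a+b})_{0\leq a,b<k}$ and $K(x,y)=F(p(x)-p(y))$.

\begin{theorem}\label{thm:upq}
For all $q\geq2$ and $n\geq k\geq1$ we have $R_q(n,k)\leq H_k$.
\end{theorem}
\begin{IEEEproof}
By monotonicity we may assume that $n\geq2k-1$. Let $\Delta(\theta_I)$ be the Vandermonde determinant of $(\theta_i)_{i\in I}$. By the Cauchy--Binet formula,
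$$K(x,y)=\sum_{|I|=k}\Delta(\theta_I)^2\prod_{i\in I}\lambda_i(x_i-y_i).$$
This is zero if $d(x,y)<k$, and otherwise it is a nonzero polynomial in the $\lambda_i$. Choose nonzero $\lambda_i$ at which none of these polynomials vanishes. By Lemma~\ref{lem:der}, it remains to show that $\dim\Der F\leq H_k$.

The part of $\Der F$ of degree $j$ lies in the span of the $j\times j$ minors of the matrix $(p_{a+b})$. By the Cauchy--Binet formula, the value of such a minor at $p(z)$ is
$$\sum_{|I|=j}\Delta(\theta_I)^2\,s(\theta_I)\prod_{i\in I}\lambda_iz_i .$$
Here $s$ is a product of two Schur polynomials. It is symmetric in its $j$ variables and has degree at most $2(k-j)$ in each of them. Polynomials of this kind form a space of dimension $\binom{2k-j}{j}$. Since $z\mapsto p(z)$ is onto $\R^{2k-1}$, the minors span a space of at most this dimension. We use this bound for $j\leq k/2$, and the symmetry in Lemma~\ref{lem:der} for $j>k/2$.
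\end{IEEEproof}

\subsection{Analysis of the Lower and Upper Bounds}
By induction, $P_k\geq\frac45(1+\sqrt2)^k$. For the upper bound, the inequality $\binom{m}{j}(1/3)^j(2/3)^{m-j}\leq1$ gives $\binom{2k-j}{j}\leq(9/4)^k(4/3)^j$. Summing over $j\leq k/2$ and doubling, we obtain $H_k\leq8(27/4)^{k/2}$. The first values are as follows.
$$\begin{array}{l|ccccc}
k&1&2&3&4&5\\\hline
\text{binary alphabet (exact)}&2&4&8&16&32\\
\text{large alphabets, lower bound }P_k&2&5&12&29&70\\
\text{all alphabets, upper bound }H_k&2&5&12&31&76\\
\text{upper bound of \cite{GHIS25}}&2&6&20&70&252
\end{array}$$
We collect the results in one statement.

\begin{theorem}
Let $n\geq k\geq1$.
\begin{enumerate}
\item $R_2(n,k)=2^k$.
\item For every $q\geq2$ we have $R_q(n,k)\leq8(27/4)^{k/2}$.
\item If $q$ and $n$ are sufficiently large in terms of $k$, then $R_q(n,k)\geq\frac45(1+\sqrt2)^k$.
\item $R(1)=2$, $R(2)=5$, and $R(3)=12$.
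\end{enumerate}
\end{theorem}

\section{Conclusion and Future Research}\label{sec:conc}
We determined the support-rank of Hamming distance on binary words, and showed that it is exponentially larger over large alphabets. This is in contrast with the number of balls needed to describe an intersection, which does not depend on the alphabet. Three questions remain. The first is whether $R(k)=H_k$ for all $k$; the smallest open case is $29\leq R(4)\leq31$. The second is the growth rate in $k$ for a fixed alphabet with at least three letters. The third is how large $q$ and $n$ must be before $R_q(n,k)$ reaches $P_k$, since our proof uses compactness and gives no explicit estimate.

\end{document}
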